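\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ip}[1]{\langle #1\rangle}
\title{Bypassing the Spectral Norm:\\
Elementary Certificates for Hypergraph Clique Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami, Kothari and Manohar showed how to certify, in polynomial time,
that a random $k$-uniform hypergraph of constant density has clique number
$\tilde O(\sqrt n)$. Their full theorem covers every density and trades
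running time for a smaller bound. We give a short, elementary proof of the
full theorem, with a smaller logarithmic factor.

Earlier proofs bound the spectral norm of a random matrix by matrix
concentration, and treat even and odd $k$ separately. Our algorithm only
counts common neighbors and takes inner products of pairs of vectors. Its
analysis consists of expanding one square and applying a scalar tail bound,
and it is the same for every $k$.
\end{abstract}

\section{Introduction}

This note is about certifying that a random hypergraph has no large clique.
A set of vertices of a $k$-uniform hypergraph $H$ is a \emph{clique} if each
of its $k$-element subsets is an edge, and $\omega(H)$ is the maximum size of
a clique. We write $H\sim\cH(k,n,p)$ when the $k$-subsets of $[n]$ are edges
independently with probability $p$. For fixed $k$ and $p$, the typical value
of $\omega(H)$ is polylogarithmic in $n$~\cite{KS98}. A \emph{refutation
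algorithm} has to output an upper bound on $\omega(H)$ that is correct for
every $H$, and it is judged by how small that bound is for random $H$.

For graphs of constant density, eigenvalues or the Lov\'asz theta function
certify a bound of $O(\sqrt n)$~\cite{Juh82}. For hypergraphs, Coja-Oghlan,
Goerdt and Lanka~\cite{CGL04} certified $\varepsilon n$ when $k\in\{3,4\}$,
and Allen, O'Donnell and Witmer~\cite{AOW15} certified $\tilde O(n^{3/4})$ for
all $k$, in both cases through $k$-XOR refutation. Guruswami, Kothari and
Manohar~\cite{GKM22} reached $\tilde O(\sqrt n\,(1-p)^{-2/k'})$, where
$k'=2\lfloor k/2\rfloor$, along with stronger bounds at larger running times.
They flatten the centered adjacency tensor to a square matrix, bound its norm
with the matrix Bernstein inequality~\cite{Tro12}, and reduce odd $k$ to
even $k$.

More recently, Kothari, Louis, Paul and Raghavendra~\cite{KLPR26} obtained
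sharper polynomial-time bounds, of order roughly $\sqrt n\,(1-p)^{-1/k}$,
using sum-of-squares proofs and stronger matrix concentration inequalities.
They also describe a folklore argument, which fixes $k-2$ vertices and applies
a graph certificate to their link. That argument is short and suffices for
constant $p$. It does not prove the theorem of~\cite{GKM22}, because it gives
nothing once $1-p\le 1/n$, while the theorem is nontrivial down to
$1-p\approx n^{-k'/4}$.

We show that the whole theorem of~\cite{GKM22} can be proved without
eigenvalues or random matrix theory. Its most familiar case is the following.

\begin{theorem}[Theorem~\ref{thm:main} for $d=1$ and constant $p$]
\label{thm:intro}
Fix $k\ge2$ and $p<1$. From an $n$-vertex $k$-uniform hypergraph $H$, one can
compute in polynomial time a number $\omega_\alg(H)\in[0,n]$ such that:
\begin{enumerate}[(1)]
\item Completeness: every $H$ satisfies $\omega(H)\le\omega_\alg(H)$.
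\item High probability bound: for $H\sim\cH(k,n,p)$, we have
$\omega_\alg(H)=O(\sqrt n\,(\log n)^{1/k'})$ except with probability at most
$2/n$.
\end{enumerate}
\end{theorem}

The algorithm checks that no two rows of the flattened tensor have a large
inner product. A large clique would give many rows that share a long positive
block. The sum of these rows would then be too long for them to be nearly
orthogonal. In a random hypergraph, on the other hand, each inner product is a
sum of independent scalars, and so it is small.

The ingredients have a history. The flattening is from~\cite{GKM22}, and so is
the step of guessing a few vertices of the clique and passing to their common
neighborhood, which for graphs goes back to Alon, Krivelevich and
Sudakov~\cite{AKS98}. Expanding the square of a sum of nearly orthogonal
vectors is the argument behind the Johnson bound~\cite{Joh62} and Thomason's
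codegree criterion for pseudorandomness~\cite{Tho89}. Closest in method is the
work of Buhai, Kothari and Steurer~\cite{BKS23}, who refute bicliques in random
bipartite graphs by checking that products of a few rows are nearly balanced.
What we add is the observation that pairwise inner products already give the
bound of~\cite{GKM22}, for all uniformities, densities and running times. We
do not recover the sharper bounds of~\cite{KLPR26}.

\begin{remark}[Why pairs of rows are enough]
Distinct rows of the $\pm1$ adjacency matrix of $G(n,1/2)$ have inner product
$O(\sqrt{n\log n})$. Turning this into a bound on the spectral norm, by
Gershgorin's theorem, gives only $\tilde O(n^{3/4})$, since one pays for all
$n$ rows. We pay only for rows inside the clique. A clique of size $2M$ gives
an $M\times M$ block of ones. Summing the $M$ rows of that block yields
$M^3\le Mn+M^2\cdot O(\sqrt{n\log n})$, and so $M=O(\sqrt{n\log n})$.
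\end{remark}

\section{The Correlation Algorithm}

We now state and prove the general result. Throughout, $2\le k\le n$,
logarithms are to base $2$, and $\binom Ut$ is the family of $t$-element
subsets of $U$.

\begin{theorem}\label{thm:main}
Given an $n$-vertex $k$-uniform hypergraph $H$, a number $p\in[0,1)$ and an
integer $d\ge1$, one can compute in time $n^{O(d+k)}$ a number
$\omega_\alg(H)\in[0,n]$ such that:
\begin{enumerate}[(1)]
\item Completeness: every $H$ satisfies $\omega(H)\le\omega_\alg(H)$.
\item High probability bound: for $H\sim\cH(k,n,p)$, except with probability
at most $2n^{-d}$,
\[
\omega_\alg(H)\le d+33k\left(\frac{\sqrt{d\log n}}{1-p}\right)^{2/k'}
\sqrt{\max\Big(np^{\binom{d+1}{k-1}},\ d\log n\Big)}\,,
\]
where $k'=2\lfloor k/2\rfloor$.
\end{enumerate}
\end{theorem}

Let us first check that this contains the main theorem
of~\cite[Theorem~2.1]{GKM22}. The running time there is the same, and the
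bound is
\[
d+O(k)\left(\frac{d\log^2 n}{1-p}\right)^{2/k'}
\sqrt{\max\Big(np^{\binom{d}{k'-1}},\ d\log n\Big)}\,.
\]
We have $\sqrt{d\log n}\le d\log^2n$ and
$\binom{d+1}{k-1}=\binom d{k-1}+\binom d{k-2}\ge\binom d{k'-1}$, so our bound
implies theirs, even when $k$, $d$ and $p$ all depend on $n$. At $p=1$ both
bounds are infinite, and one can output $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We describe a test and then state two lemmas about it. The first says that a
hypergraph that passes has no large clique, and the second says that a random
hypergraph passes.

\paragraph{The test.}
Set
\[
q=1-p,\quad r=\lfloor k/2\rfloor,\quad \rho=p^{\binom{d+1}{k-1}},\quad
L=3d\log n,\quad m=4\max(n\rho,L),\quad N=m^r,
\]
with $0^0=1$. For $J\in\binom{[n]}{d+1}$, define the common neighborhood
\[
V_J=\Big\{v\in[n]\setminus J:\ J'\cup\{v\}\in H
\text{ for all }J'\in\tbinom J{k-1}\Big\}.
\]
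With $J$ fixed, each $S\in\binom{V_J}{k-r}$ gives a vector $a_S$, indexed by
the sets $T\in\binom{V_J}r$:
\[
a_S(T)=\begin{cases}
\mathbf 1[S\cup T\in H]-p&\text{if }S\cap T=\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
We say that $H$ \emph{passes} if, for every $J\in\binom{[n]}{d+1}$,
\begin{enumerate}[(a)]
\item $|V_J|\le m$, and
\item $\ip{a_S,a_{S'}}\le 2q\sqrt{kLN}+kL$ for all distinct
$S,S'\in\binom{V_J}{k-r}$.
\end{enumerate}
Under (a), the vectors $a_S$ have at most $N$ coordinates, all in $[-1,1]$.

\begin{lemma}\label{lem:clique}
If $H$ passes, then
$\omega(H)\le B:=d+k+k\,\big(3\sqrt{kL}/q\big)^{1/r}\sqrt m$.
\end{lemma}

\begin{lemma}\label{lem:random}
A random $H\sim\cH(k,n,p)$ passes with probability at least $1-2n^{-d}$.
\end{lemma}

These are proved in Sections~\ref{sec:clique} and~\ref{sec:random}.

\paragraph{The algorithm.}
Output $\min(B,n)$ if $H$ passes, and $n$ if it does not. There are at most
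$n^{d+1}$ sets $J$, and each is checked in time $n^{O(k)}$.\footnote{We count
real arithmetic at unit cost. For rational $p$ this can be avoided by rounding
$L$ and $m$ up, and $B$ down, to integers. Only the constant $33$ is affected.}
Item~(1) is Lemma~\ref{lem:clique}. For item~(2), note that $k\le2r+1\le3^r$
gives $3\sqrt{kL}\le9^r\sqrt{d\log n}$, and that $m\le12\max(n\rho,d\log n)$.
As $9\sqrt{12}+1<33$ and $1/r=2/k'$, the number $B$ is at most the claimed
bound. Lemma~\ref{lem:random} completes the proof.
\end{proof}

\subsection{Passing rules out cliques: proof of Lemma~\ref{lem:clique}}
\label{sec:clique}

\begin{proof}
Let $I$ be a clique. We may assume that $|I|>d+k$. Then
$t=\lfloor(|I|-d-1)/k\rfloor$ is at least $1$, and $|I|\le d+k+kt$. Choose
disjoint subsets $J,I_1,\dots,I_k$ of $I$ with $|J|=d+1$ and $|I_i|=t$. Since
$I$ is a clique, every $I_i$ lies in $V_J$. By (a), $M:=t^r\le N$.

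Let $\cT$ be the family of the $M$ sets formed by taking one vertex from each
of $I_1,\dots,I_r$. Let $\cS$ consist of any $M$ of the $t^{k-r}\ge M$ sets
formed in the same way from $I_{r+1},\dots,I_k$. Then $a_S(T)=q$ for all
$S\in\cS$ and $T\in\cT$, so $\sum_{S\in\cS}a_S$ has $M$ coordinates equal to
$qM$. Using $\|a_S\|_2^2\le N$ and (b), we get
\[
q^2M^3\le\Big\|\sum_{S\in\cS}a_S\Big\|_2^2
=\sum_{S,S'\in\cS}\ip{a_S,a_{S'}}
\le MN+M^2\big(2q\sqrt{kLN}+kL\big).
\]
Put $\lambda=\sqrt{kLN}$. Both $N$ and $kLM$ are at most $\lambda^2$, so
dividing by $M$ gives $(qM)^2\le2\lambda\,(qM)+2\lambda^2$. Hence
$qM\le3\lambda$. This says that $t\le(3\sqrt{kL}/q)^{1/r}\sqrt m$, and
therefore $|I|\le B$.
\end{proof}

\subsection{Random hypergraphs pass: proof of Lemma~\ref{lem:random}}
\label{sec:random}

We need one standard tail bound, whose proof we include.

\begin{fact}[Scalar Bernstein inequality]\label{fact:tail}
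Let $X=\sum_iX_i$, where the $X_i\in[-1,1]$ are independent and
$\sum_i\E X_i^2\le\sigma^2$. Then
$\Pr[X>\E X+2\sigma\sqrt\ell+\ell]\le e^{-\ell}$ for every $\ell>0$.
\end{fact}

\begin{proof}
Let $\theta=(1+\sigma/\sqrt\ell)^{-1}\le1$. As $e^x\le1+x+x^2$ on $[-1,1]$, we
have $\E e^{\theta X}\le e^{\theta\E X+\theta^2\sigma^2}$. Markov's inequality
gives $\Pr[X>\E X+\theta\sigma^2+\ell/\theta]\le e^{-\ell}$, and
$\theta\sigma^2+\ell/\theta\le2\sigma\sqrt\ell+\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Fix $J$. For $v\notin J$, the events $v\in V_J$ have probability $\rho$, and
they are independent because they involve disjoint families of $k$-sets. By
Fact~\ref{fact:tail} with $\sigma^2=n\rho$ and $\ell=L$, we have
$|V_J|\le n\rho+2\sqrt{n\rho L}+L\le m$ except with probability
$e^{-L}\le n^{-3d}$.

Now condition on which of the $k$-sets that meet $J$ are edges. This
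determines $V_J$ and reveals nothing about the $k$-sets inside $V_J$. Suppose
that (a) holds, and fix distinct $S,S'\in\binom{V_J}{k-r}$. Then
\[
\ip{a_S,a_{S'}}=\sum_{T\in\binom{V_J\setminus(S\cup S')}r}
\big(\mathbf 1[S\cup T\in H]-p\big)\big(\mathbf 1[S'\cup T\in H]-p\big).
\]
No $k$-set occurs twice on the right: its part inside $S\cup S'$ identifies
$S$ or $S'$, and its part outside is $T$. So this is a sum of at most $N$
independent terms in $[-1,1]$, each with mean $0$ and second moment
$(pq)^2\le q^2$. By Fact~\ref{fact:tail} with $\sigma^2=q^2N$ and $\ell=kL$,
the pair $S,S'$ violates (b) with probability at most $e^{-kL}\le n^{-3kd}$.

There are at most $n^{d+1}$ sets $J$, and at most $n^{2(k-r)}\le n^{k+1}$
pairs for each. Since $k+1\le3d(k-1)$, the test fails with probability at most
\[
n^{d+1}\big(n^{-3d}+n^{k+1-3kd}\big)\le2n^{1-2d}\le2n^{-d}.\qedhere
\]
\end{proof}

\end{document}
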